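\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Di}{\mathring{D}}
\newcommand{\eps}{\varepsilon}

\title[Green Functions in the Quadrant: a Short Proof]{A Short Proof of the Classification of Asymptotics of Green Functions in the Quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ignatiouk-Robert has classified the exact asymptotics of the Green function of a partially homogeneous random walk in $\Z_+^2$, killed at the origin, whose positive jumps may be unbounded. We give a short proof of this result, under the same assumptions and for all the regions and directions that it covers.

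Inside the quadrant, the Green function is the convolution of the Green function of the homogeneous walk with terms coming from the boundary. The asymptotics along the axes are read from a single quotient of generating functions. Those in the other directions then follow from the renewal theorem and from dominated convergence, without contour integrals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Exact asymptotics of Green functions give the Martin boundary of a transient Markov chain, and the tail of the invariant distribution of a positive recurrent one. For homogeneous random walks with a drift they go back to Ney and Spitzer~\cite{NS}.

For random walks in the quadrant with unbounded positive jumps, Ignatiouk-Robert~\cite{IR} has divided the parameters into eight regions and computed the asymptotics in seven of them. The eighth had been treated in~\cite{IKR}. Her main results, Theorems~3 and~4 of~\cite{IR}, rest on a hundred pages of analysis. Our purpose is to give a short proof of both. Numbers and formulas quoted from~\cite{IR} refer to its arXiv version of November 2023.

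\subsection*{Random Walks on $\Z_+^2$}
The chain $(Z(n))$ jumps according to $\mu$ in the open quadrant, to $\mu_1$ on the positive horizontal axis, to $\mu_2$ on the positive vertical axis, and to $\mu_0$ at the origin. With $\tau_0=\inf\{n\geq1:Z(n)=0\}$, the object of study is
\[
g(j,k)=\sum_{n\geq0}\P_j(Z(n)=k,\ n<\tau_0),
\]
where $j$ is fixed, and either one coordinate of $k$ or both tend to infinity.

\subsection*{A Convolution Equation}
Let $g_\circ$, $g_1$, $g_2$ be the restrictions of $g(j,\cdot)$ to the open quadrant and to the two positive axes, extended by zero to $\Z^2$. Let $\delta$ be the unit mass at $0$, and $G=\sum_{n\geq0}\mu^{*n}$. The proof is built on the identity
\begin{equation}\label{conv}
g_\circ=\underbrace{G*\ell}_{I_0}+\underbrace{G*(\mu_1-\delta)*g_1}_{I_1}+\underbrace{G*(\mu_2-\delta)*g_2}_{I_2},
\end{equation}
in which $\ell$ accounts for the starting point and for the killing.

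\subsection*{Literature}
\begin{enumerate}
\item For nearest neighbor jumps, the kernel method gives the asymptotics. See Malyshev~\cite{Mal}, Kurkova and Malyshev~\cite{KuM}, and Kobayashi and Miyazawa~\cite{KM1}. Positive recurrent walks with unbounded jumps are studied in~\cite{BM} and~\cite{KM2}.
\item The statements below are due to Ignatiouk-Robert~\cite{IR}, and we keep several of her ideas. These are the first passage representation of the root $Y_1$ of the kernel, its continuation and substitution in the functional equation, a Lyapunov function made of two exponentials and its use for positivity, and the splitting into three terms with their exponential bounds. All that we need of them is proved here.
\item Identities like~\eqref{conv} belong to the compensation method of Keilson~\cite{Kei}. Ozawa~\cite{Oz1,Oz2} uses this method, with matrix and complex analysis, for positive recurrent modulated walks with nearest neighbor jumps, along rational directions.
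\item Combining an exponential change of measure with a renewal theorem is classical. See Feller~\cite{Fel} and, for an orthant, McDonald~\cite{McD}.
\end{enumerate}

\subsection*{A Quick Presentation}
The proof differs from that of~\cite{IR} in four places.
\begin{enumerate}
\item The regions are described by two signs, and one lemma on their geometry is enough.
\item Equation~\eqref{conv}, read in a weighted $\ell^1$ space, gives the convergence of the generating functions. This replaces a continuation across logarithmic convex hulls in two complex variables.
\item The seven possible behaviors on an axis come from one quotient, and a division by the kernel carries them to every parallel line. No invariant measure of a twisted half-plane chain and no ratio limit argument are needed.
\item After a change of measure, $I_1$ is an average of the values of $g_1$, with a total weight given by the renewal theorem. This remark and dominated convergence replace the iterated residues of~\cite{IR} and the Fourier analysis that it imports from~\cite{IRcone}.
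\end{enumerate}
We use three classical results, stated where they are needed: the transfer theorem for power series, the renewal theorem on $\Z$, and the Ney--Spitzer theorem for the homogeneous walk.

\section{Overview of the Results}

\subsection*{General Notations}
For $z=(x,y)\in\,]0,\infty[^2$ and $k\in\R^2$, put $z^k=x^{k_1}y^{k_2}$. We write $\one=(1,1)$ and $w_k=k/\|k\|$, and $\mathbb S^1_+$ is the set of unit vectors of $\R_+^2$. For $\sigma:\Z^2\to\R$, let $\|\sigma\|_z=\sum_k|\sigma(k)|z^k$. Then
\begin{equation}\label{norm}
\|\sigma*\sigma'\|_z\leq\|\sigma\|_z\|\sigma'\|_z,\qquad |\sigma(k)|\leq\|\sigma\|_z\,z^{-k}.
\end{equation}
A function is \emph{regular} at a point if it extends analytically to a neighborhood of this point. Each statement has a symmetric version, obtained by exchanging the coordinates, which we use freely.

\subsection{Definitions and Assumptions}
The measure $\mu$ is a probability on $\Z^2$. The measures $\mu_0$, $\mu_1$, $\mu_2$ are sub-probabilities on $\Z_+^2$, $\Z\times\Z_+$, $\Z_+\times\Z$. Their generating functions are $P$, $\phi_0$, $\phi_1$, $\phi_2$. In $]0,\infty[^2$, let $D=\{P\leq1\}$ and $D_i=\{\phi_i\leq1\}$. The assumptions of~\cite{IR} are in force throughout.
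\begin{itemize}
\item[(A1)] The walk with jumps $\mu$ is irreducible on $\Z^2$, $P$ is finite near $D$, and the interior $\Di$ of $D$ is not empty.
\item[(A2)] No jump of $\mu$ has a coordinate smaller than $-1$.
\item[(A3)] The chain $(Z(n))$ is irreducible, $\phi_0,\phi_1,\phi_2$ are finite near $D$, and $D\cap D_1$, $D\cap D_2$ have interior points. No jump of $\mu_1$ or $\mu_2$ has a coordinate smaller than $-1$. The measure $\mu_1$ charges $\{k_2>0\}$ and $\mu_2$ charges $\{k_1>0\}$.
\end{itemize}
Thus $Q=xy(1-P)$, $x\phi_1$, $y\phi_2$ and $\phi_0$ are power series, which converge near every closed polydisc whose pair of radii is in $D$.

We recall some elementary facts, see~\cite{NS}. Convex sets, segments and triangles of $]0,\infty[^2$ are always understood in the coordinates $(\ln x,\ln y)$. There $P$ is strictly convex, $D$ is compact and strictly convex, and $\Di=\{P<1\}$. For $z\in\partial D$, the \emph{twisted walk} has jumps $z^k\mu(k)$. Its mean
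\[
\m(z)=(x\partial_xP(z),\,y\partial_yP(z))\neq0
\]
is an outer normal to $D$. For a unit vector $w$, the function $z\mapsto z^w$ has a unique maximizer $z(w)=(x(w),y(w))$ on $D$. It is the point where $\m$ has direction $w$, and it is continuous in $w$.

Let $[x_P^*,x_P^{**}]$ be the projection of $D$ on the first axis, and $[Y_1(x),Y_2(x)]$ the section of $D$ above $x$. One has $\partial_yP\leq0$ at its lower end and $\partial_yP\geq0$ at its upper end. These inequalities, and $Y_1(x)\leq Y_2(x)$, are strict exactly when $x_P^*<x<x_P^{**}$. Let $[x^*,x^{**}]$ be the projection of $D\cap D_1$. It contains $1$, and $x^*<x^{**}$. Define $[y_P^*,y_P^{**}]$, $[X_1(y),X_2(y)]$ and, from $D\cap D_2$, $[y^*,y^{**}]$ symmetrically. Finally, put
\[
\varphi_1(x)=\phi_1(x,Y_1(x)),\qquad\varphi_2(y)=\phi_2(X_1(y),y).
\]

\subsection{A Partition of the Space of Parameters}
The regions are given by the following table.
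\[
\begin{array}{c|ccc}
&x^{**}>X_1(y^{**})&x^{**}=X_1(y^{**})&x^{**}<X_1(y^{**})\\\hline
y^{**}>Y_1(x^{**})&\text{(B0), (B1), (B2)}&\text{(B3)}&\text{(B4)}\\
y^{**}=Y_1(x^{**})&\text{(B5)}&\text{(B7)}&\text{(B7)}\\
y^{**}<Y_1(x^{**})&\text{(B6)}&\text{(B7)}&\text{(B7)}
\end{array}
\]
In the first cell, (B0), (B1) or (B2) holds according as $(x^{**},y^{**})$ is in $\Di$, on $\partial D$, or outside $D$. The conditions defining a region in~\cite{IR} contain those given here for the region of the same name. By Lemma~\ref{geom}, (B7) reduces to the case studied in~\cite{IKR}. As in~\cite{IR}, \emph{it is excluded from the theorems}. Put
\[
x_d=\begin{cases}X_2(y^{**})&\text{in (B5), (B6)},\\x^{**}&\text{otherwise},\end{cases}
\qquad
y_d=\begin{cases}Y_2(x^{**})&\text{in (B3), (B4)},\\y^{**}&\text{otherwise}.\end{cases}
\]

\subsection{Dependence on the Initial State}
Let $E_0$ be the set of $j$ such that $g(j,\cdot)$ has finite support. It does not contain $0$, and it is finite by Lemma~\ref{irr}. With $h(j)=\P_j(\tau_0<\infty)$, put $L_j(z)=z^j-h(j)$ for $j\neq0$, and $L_0=\phi_0-h(0)$. Define
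\begin{gather*}
A_j(x)=\sum_{n\geq1}g(j,(n,0))x^n,\qquad B_j(y)=\sum_{n\geq1}g(j,(0,n))y^n,\\
M_j(z)=L_j(z)+(\phi_2(z)-1)B_j(y),\qquad N_j(z)=M_j(z)+(\phi_1(z)-1)A_j(x).
\end{gather*}
With $p=(x_d,Y_1(x_d))$, set
\[
\varkappa_1(j)=M_j(p),\qquad
\tilde\varkappa_1(j)=\partial_y\Bigl(\frac{M_j}{1-\phi_1}\Bigr)(p),\qquad
\varkappa_z(j)=N_j(z),
\]
and let $\varkappa_2$ be the symmetric version of $\varkappa_1$. The proofs show that these functions are well defined, and positive outside $E_0$, whenever they occur below.

\subsection{Asymptotics along the Axes}
Define $\nu$ by the expansion at $y=0$
\[
\sum_{m\geq0}\nu(m)y^m=1+\frac{\phi_1(x_d,y)-1}{1-P(x_d,y)}.
\]
We need two more constants, the second one only in (B5) and (B6):
\[
\lambda=\begin{cases}Y_1'(x_d)&\text{if }x_d<x_P^{**},\\
\sqrt{2\partial_xP(p)/\partial_{yy}^2P(p)}&\text{if }x_d=x_P^{**},\end{cases}
\qquad
\theta=\frac{\phi_2(p)-1}{\lambda\,\varphi_2'(y_d)}.
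\]

\begin{theorem}[{Fixed second component, \cite[Theorem 3]{IR}}]\label{thaxes}
For $j\notin E_0$ and $k_2\in\Z_+$, as $k_1\to\infty$,
\[
g(j,k)\sim\nu(k_2)\,\frac{K(j)}{\Gamma(\alpha)}\,k_1^{\alpha-1}x_d^{-k_1-\alpha},
\]
where $\nu(k_2)>0$, $K(j)/\Gamma(\alpha)>0$, and $\alpha$ and $K$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c|l}
&\text{Case}&\alpha&K\\\hline
1&\text{\rm(B0)--(B4)},\ x_d<x_P^{**}&1&\varkappa_1/\varphi_1'(x_d)\\
2&\text{\rm(B2)},\ x_d=x_P^{**},\ \varphi_1(x_d)=1&1/2&\varkappa_1/(\lambda\,\partial_y\phi_1(p))\\
3&\text{\rm(B2)},\ x_d=x_P^{**},\ \varphi_1(x_d)<1&-1/2&-\lambda\tilde\varkappa_1\\
4&\text{\rm(B5)},\ x_d<x_P^{**}&2&\theta\varkappa_2/\varphi_1'(x_d)\\
5&\text{\rm(B5)},\ x_d=x_P^{**},\ \varphi_1(x_d)=1&1&\theta\varkappa_2/(\lambda\,\partial_y\phi_1(p))\\
6&\text{\rm(B5)},\ x_d=x_P^{**},\ \varphi_1(x_d)<1&1/2&\theta\varkappa_2/(1-\varphi_1(x_d))\\
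7&\text{\rm(B6)}&1&\theta\varkappa_2/(1-\varphi_1(x_d))
\end{array}
\]
\end{theorem}

\subsection{Asymptotics along Directions of $\mathbb S^1_+$}
Let $z_1=(x_d,Y_2(x_d))$ and $z_2=(X_2(y_d),y_d)$. Put $T_i(k)=b_i\varkappa_i(j)z_i^{-k-\one}$, where
\[
b_1=\frac{\phi_1(z_1)-1}{\partial_yP(z_1)\,\varphi_1'(x_d)},\qquad
b_2=\frac{\phi_2(z_2)-1}{\partial_xP(z_2)\,\varphi_2'(y_d)}.
\]
For a unit vector $w=(u,v)$, put
\[
s(w)=\|\m(z(w))\|\sum_{l\in\Z^2}(ul_2-vl_1)^2z(w)^l\mu(l).
\]

\begin{theorem}[{Directions, \cite[Theorem 4]{IR}}]\label{thdir}
Let $j\notin E_0$, $\min(k_1,k_2)\to\infty$ and $w_k\to w\in\mathbb S^1_+$. The following equivalences hold, and all their terms are positive.
\begin{enumerate}
\item[i)] In {\rm(B0)}, $g(j,k)\sim T_1(k)+T_2(k)$.
\item[ii)] In {\rm(B1)} and {\rm(B2)}, $g(j,k)\sim T_1(k)$ if $x(w)>x_d$, and $g(j,k)\sim T_2(k)$ if $y(w)>y_d$.
\item[iii)] In {\rm(B6)}, and in {\rm(B5)} if $w\neq(1,0)$, $g(j,k)\sim T_2(k)$.
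\item[iv)] In {\rm(B5)} with $x_d<x_P^{**}$,
\[
g(j,k)\sim T_2(k)+b_1\theta\,\varkappa_2(j)\,\frac{k_1}{x_d}\,z_1^{-k-\one}.
\]
\item[v)] In {\rm(B2)}, if $x(w)<x_d$ and $y(w)<y_d$,
\[
g(j,k)\sim\varkappa_{z(w_k)}(j)\,\frac{z(w_k)^{-k}}{\sqrt{2\pi\|k\|\,s(w_k)}}.
\]
\end{enumerate}
The symmetric versions of {\rm iii)} and {\rm iv)} cover {\rm(B3)} and {\rm(B4)}.
\end{theorem}

\noindent\textbf{Remarks on Asymptotic Expressions.}
By extracting subsequences, each equivalence is uniform for $w_k$ in a compact set of directions satisfying its hypothesis. In (B0), $T_1$ dominates if $z_1^w<z_2^w$ and $T_2$ dominates if $z_1^w>z_2^w$. These are the sets $\mathcal W_1$ and $\mathcal W_2$ of~\cite{IR}, and equality gives its critical direction. In the other regions, the sets $\mathcal W_i$ are those of ii), iii) and v). The few singular directions left out by Theorem~\ref{thdir} are the ones left open in~\cite{IR}.

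Some constants are printed differently in the arXiv version of~\cite{IR}. The differences are the sign of $\nu(m)$ for $m\geq1$, the factor $2$ in $\lambda$, a factor $x_d$ in line~3, the coefficient of $k_1$ in iv), and the normalization in v). The values given here are those that come out of the proofs. As a check on v), making the chain lazy with probability $1/2$ doubles $g(j,k)$ for $j\neq0$, preserves $\varkappa_z(j)$, and divides $s$ by $4$.

\subsection*{Outline of the paper}
Sections~\ref{secpre}--\ref{secfe} lead to~\eqref{conv}. Theorem~\ref{thaxes} is proved in Sections~\ref{secsing} and~\ref{secaxes}, and Theorem~\ref{thdir} in Section~\ref{secdir}. The appendix recovers two side results of~\cite{IR} which these proofs do not need.

\section{Preliminary Results}\label{secpre}

Let $\Pi(j,k)=\P_j(Z(1)=k,\ \tau_0>1)$, so that $g=\sum_n\Pi^n$. The origin is accessible from every state, hence $g(j,k)\leq g(k,k)<\infty$.

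We use the following remark twice. If the jumps of a path of the homogeneous walk are sorted by decreasing second coordinate, its heights become a concave sequence. So this walk can go from any point above a horizontal line to any point on or above it, without touching the line before the last step.

\begin{lemma}\label{irr}
The set $E_0$ is finite, and the following assertions hold.
\begin{enumerate}
\item[a)] For each $m$ there is $c>0$ such that $g(j,(n,m))\geq c\,g(j,(n,0))$ for large $n$.
\item[b)] Suppose that $g(j,k^{(n)})/c_n\to\varkappa(j)$ for every $j$, with $c_n>0$. If $\varkappa$ is positive at infinitely many points, it is positive outside $E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the remark and (A3), the chain on $\Z\times\Z_+$ with jumps $\mu$ and $\mu_1$ is irreducible. Join each of its sites to each neighbor by a path. Translates of finitely many paths suffice, since four fixed paths of the homogeneous walk serve at all large heights. Do the same in $\Z_+\times\Z$. Far from the origin, one of these two families consists of paths of the killed chain. Hence all distant states communicate, through paths whose probability is bounded below for neighboring states. In particular $E_0$ is finite, and every $j\notin E_0$ leads to all distant states. Now a) follows from $g\geq g\Pi^r$, and b) from $g\geq\Pi^rg$, which gives $\varkappa(j)\geq\Pi^r(j,j')\varkappa(j')$.
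\end{proof}

\begin{lemma}\label{Y}
\leavevmode
\begin{enumerate}
\item[a)] $Y_1$ and $\varphi_1$ are sums of Laurent series with positive coefficients, convergent for $x_P^*\leq|x|\leq x_P^{**}$. On this annulus, $Q(x,Y_1(x))=0$.
\item[b)] $Y_1$ is regular at each point $\zeta\neq x_P^{**}$ of the outer circle.
\item[c)] Near $x_P^{**}$, $Y_1$ is an analytic function of $t=\sqrt{x_P^{**}-x}$. Its derivative at $t=0$ is $-\sqrt{2\partial_xP/\partial^2_{yy}P}$, evaluated at $(x_P^{**},Y_1(x_P^{**}))$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $q(n)$ be the probability that the homogeneous walk started at $0$ enters $\{k_2<0\}$ at $(n,-1)$. It is positive for all $n\in\Z$ by the remark. For $x\in[x_P^*,x_P^{**}]$, the walk twisted at $(x,Y_1(x))$ has a non-positive vertical drift. It therefore enters $\{k_2<0\}$ almost surely, and does so at height $-1$. This means that $\sum_nq(n)x^nY_1(x)^{-1}=1$. The claim for $\varphi_1$ follows by substitution, since $\mu_1$ charges $\{k_2>0\}$. The relation $Q(x,Y_1(x))=0$ extends from real $x$ by analyticity and continuity. Note that positivity of the coefficients gives
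\begin{equation}\label{strict}
|Y_1(x)|<Y_1(|x|)\quad\text{and}\quad|\varphi_1(x)|<\varphi_1(|x|)\qquad\text{if }x\neq|x|.
\end{equation}

b) Put $y_0=Y_1(x_P^{**})$ and $R=yP$. The series $\partial_yR$ has non-negative coefficients, contains no negative power of $y$, and depends on $y$. By~\eqref{strict},
\[
|\partial_yR(\zeta,Y_1(\zeta))|<\partial_yR(x_P^{**},y_0)=1.
\]
The implicit function theorem applies to $y=R(x,y)$, and its solution agrees with $Y_1$ by continuity.

c) At $(x_P^{**},y_0)$ we have $\partial_xP>0$, $\partial_yP=0$ and $\partial_{yy}^2P>0$. Near this point, the curve $P=1$ is thus $x_P^{**}-x=\omega(y)^2$, where $\omega$ is analytic, $\omega(y_0)=0$ and $\omega'(y_0)=-\sqrt{\partial_{yy}^2P/(2\partial_xP)}$. For real $x<x_P^{**}$ the smaller root is $Y_1(x)=\omega^{-1}(t)$, and this identity extends to complex $x$.
\end{proof}

By a), $Y_1$ and $\varphi_1$ are strictly convex functions of $x\in[x_P^*,x_P^{**}]$. Since $\partial_y\phi_1>0$, we have $[x^*,x^{**}]=\{\varphi_1\leq1\}$. Consequently,
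\begin{equation}\label{phi}
\varphi_1<1\text{ on }]x^*,x^{**}[,\qquad
\varphi_1(x^{**})=1\text{ and }\varphi_1'(x^{**})>0\ \text{ if }x^{**}<x_P^{**}.
\end{equation}

\section{The Classification in Eight Regions}

\begin{lemma}\label{geom}
\leavevmode
\begin{enumerate}
\item[a)] In {\rm(B5)} and {\rm(B6)} one has $y_d<y_P^{**}$, $X_1(y_d)<x_d$, $Y_1(x_d)=y_d$, $\lambda>0$, $\theta>0$, and $1<x_d\leq x^{**}$, with $x_d=x^{**}$ exactly in {\rm(B5)}.
\item[b)] In {\rm(B0)}, {\rm(B1)}, {\rm(B3)} and {\rm(B4)}, $x_d<x_P^{**}$.
\item[c)] In {\rm(B7)}, $x^{**}=X_1(y^{**})=1$ and $y^{**}=Y_1(x^{**})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) As $\partial_yP>0$ at the top of $D$, we have $y_P^*<y_d\leq Y_1(x^{**})<y_P^{**}$. So the interval $]X_1(y_d),x_d[$ is not empty, and $Y_1<y_d$ on it. It cannot contain $x^{**}$, hence $x_d\leq x^{**}$. Now $Y_1(x_d)\leq y_d\leq Y_1(x^{**})$, while $Y_1$ cannot take the value $y_d$ to the right of $x_d=X_2(y_d)$. Thus $Y_1(x_d)=y_d$. By convexity, $\lambda>0$ and $Y_1>y_d$ to the right of $x_d$. In particular $x_d=x^{**}$ exactly in (B5).

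By the symmetric version of~\eqref{phi}, $\phi_2(p)>\varphi_2(y_d)=1$ and $\theta>0$. The inequalities $Y_1(1)\leq1\leq y_d$ give $x_d\geq1$. Equality would force $p=(1,1)$, which contradicts $\phi_2(p)>1$.

b) In (B0) and (B1) the section of $D$ above $x^{**}$ contains two points. For (B3) and (B4), use the symmetric version of a).

c) The point $z=(x^{**},y^{**})$ lies in the triangle with vertices $(1,1)$, $(X_1(y^{**}),y^{**})$ and $(x^{**},Y_1(x^{**}))$, hence in $D$. So $x^{**}=X_1(y^{**})$, $y^{**}=Y_1(x^{**})$, and both coordinates of $\m(z)$ are non-positive. Then $z^{\m(z)}\leq(1,1)^{\m(z)}$, and $z=(1,1)$ by uniqueness of the maximizer.
\end{proof}

From now on (B7) is excluded. The lemma and its symmetric version show that the table of Theorem~\ref{thaxes} is exhaustive, and that
\begin{equation}\label{left}
x^*<x_d\leq x^{**},\qquad Y_1(x)<y_d\ \text{ for $x<x_d$ close to $x_d$}.
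\end{equation}
Moreover $Y_1(x_d)<y_d$ in (B0)--(B4), and $X_1(y_d)<x_d$ in (B5) and (B6). It follows that there are points $(x,y)$, arbitrarily close to $(x_d,y_d)$, such that
\begin{equation}\label{pair}
x^*<x<x_d,\qquad y^*<y<y_d,\qquad Y_1(x)<y,\qquad X_1(y)<x.
\end{equation}
Indeed, if $X_1(y_d)<x_d$, choose first $x>X_1(y_d)$ as in~\eqref{left}, and then $y$ close to $y_d$. The case $Y_1(x_d)<y_d$ is symmetric.

\section{The Convolution Equation and the Convergence Domain}\label{secfe}

Let $D_d=\{z\in\Di:x<x_d,\ y<y_d\}$.

\begin{lemma}\label{lyap}
Let $0<\hat x<x_d$ and $0<\hat y<y_d$. There are $C>0$ and points $z',z''\in D_d$, with $x'>\hat x$ and $y''>\hat y$, such that $f(k)=(z')^k+(z'')^k$ satisfies
\[
h(j)+\sum_kg(j,k)f(k)\leq Cf(j),\qquad j\in\Z_+^2.
\]
In particular, $h(j)+A_j(\hat x)+B_j(\hat y)\leq Cf(j)$.
\end{lemma}

\begin{proof}
Take $(x,y)$ as in~\eqref{pair}, with $x>\hat x$ and $y>\hat y$. Put $z'=(x,Y_1(x)+\eps)$ and $z''=(X_1(y)+\eps,y)$. For small $\eps>0$ we have $x''<x'$ and $y'<y''$. By~\eqref{phi}, the numbers $P(z')$, $\phi_1(z')$, $P(z'')$, $\phi_2(z'')$ are then smaller than some $r<1$. The inequality $\E_jf(Z(1))\leq rf(j)$ is clear in the open quadrant. At $j=(n,0)$ its left side is $\phi_1(z')(x')^n+\phi_1(z'')(x'')^n$, so it holds for large $n$, and likewise at $(0,n)$. It therefore holds outside a finite set $E$ containing $0$.

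It follows that $(1-r)f\leq f-\Pi f+C'1_E$. Applying $\Pi^n$ and summing gives
\[
(1-r)\sum_kg(j,k)f(k)\leq f(j)+C'\sum_{e\in E}g(j,e).
\]
Let $h_E(j)$ be the probability of visiting $E$ at some time $n\geq0$. Then $h(j)\leq h_E(j)$ and $g(j,e)\leq h_E(j)g(e,e)$. Finally $h_E(j)\leq f(j)/\min_Ef$, because $f(Z(n))$ stopped on $E$ is a supermartingale.
\end{proof}

Let $\ell$ be the sequence of coefficients of $L_j$, and $H_j(z)=\sum_kg_\circ(k)z^{k-\one}$.

\begin{prop}\label{fe}
Equation~\eqref{conv} holds on $\Z^2$. For $z\in\Di$, the norm $\|I_0\|_z$ is finite, $\|I_1\|_z$ is finite if $x<x_d$, and $\|I_2\|_z$ is finite if $y<y_d$. On every polydisc with radii in $D_d$, the series $H_j$ converges and
\begin{equation}\label{func}
Q\,H_j=N_j.
\end{equation}
\end{prop}

\begin{proof}
Decompose the visits to a site according to the previous position. For $j\neq0$ this gives
\[
g_\circ+g_1+g_2+h(j)\delta=\delta_j+\mu*g_\circ+\mu_1*g_1+\mu_2*g_2,
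\]
where $\delta_j$ is the unit mass at $j$. For $j=0$, $\mu_0$ replaces $\delta_j$. In both cases,
\begin{equation}\label{balance}
(\delta-\mu)*g_\circ=\ell+(\mu_1-\delta)*g_1+(\mu_2-\delta)*g_2.
\end{equation}
For $z\in\Di$ we have $\|G\|_z=1/(1-P(z))$. By Lemma~\ref{lyap}, all the sequences in~\eqref{balance} have a finite norm at $z'$. We may thus convolve with $G$, and we get~\eqref{conv}. The claims on the norms follow from~\eqref{norm} and Lemma~\ref{lyap}. Hence $\|g_\circ\|_z<\infty$ on $D_d$, and~\eqref{func} is~\eqref{balance} written with generating functions. Note that $N_j$ is a power series, since $A_j(0)=B_j(0)=0$.
\end{proof}

\section{Singularity Analysis of Generating Functions}\label{secsing}

Put $t=x_d-x$ if $x_d<x_P^{**}$, and $t=\sqrt{x_d-x}$ otherwise. A function $F$, analytic in $|x|<x_d$, is said to be \emph{of type $(\alpha,K)$} if it is regular at every point $\zeta\neq x_d$ of the circle $|x|=x_d$ and if, near $x_d$, it is a meromorphic function of $t$ with
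\[
F(x)=\text{constant}+(K+o(1))(x_d-x)^{-\alpha}.
\]
The value $K=0$ is allowed. In this section $j\in\Z_+^2$ is arbitrary, and $\alpha$, $K$ are those of Theorem~\ref{thaxes}.

\begin{prop}\label{axis}
The function $A_j$ is of type $(\alpha,K(j))$.
\end{prop}

\begin{proof}
For $|x|$ slightly smaller than $x_d$, \eqref{left} shows that $(|x|,Y_1(|x|)+\eps)\in D_d$ for small $\eps>0$. We may then take $y=Y_1(x)$ in~\eqref{func}, and we obtain
\begin{equation}\label{quot}
A_j(x)=\frac{M_j(x,Y_1(x))}{1-\varphi_1(x)}.
\end{equation}
At a point $\zeta\neq x_d$ of the circle, $Y_1$ is regular, and~\eqref{strict} gives $|Y_1(\zeta)|<y_d$ and $|\varphi_1(\zeta)|<1$. So $A_j$ is regular at $\zeta$.

Near $x_d$, the function $Y_1(x)=Y_1(x_d)-\lambda t+O(t^2)$ is analytic in $t$. So is the denominator of~\eqref{quot}, and by~\eqref{phi} there are three possibilities:
\[
1-\varphi_1(x)\sim
\begin{cases}
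\varphi_1'(x_d)\,t&\text{if }x_d=x^{**}<x_P^{**},\\
\lambda\,\partial_y\phi_1(p)\,t&\text{if }x_d=x_P^{**}\text{ and }\varphi_1(x_d)=1,\\
1-\varphi_1(x_d)>0&\text{otherwise}.
\end{cases}
\]

In (B0)--(B4) we have $Y_1(x_d)<y_d$, so $M_j$ is analytic at $p$, with value $\varkappa_1(j)$. This gives lines~1 and~2 of the table. In line~3, $M_j/(1-\phi_1)$ is analytic at $p$ and $x=x_d-t^2$, so the coefficient of $t$ in~\eqref{quot} is $-\lambda\tilde\varkappa_1(j)$.

In (B5) and (B6), the symmetric version of line~1 applies. It shows that $B_j$ is meromorphic near $y_d$, with $(y_d-y)B_j(y)\to\varkappa_2(j)/\varphi_2'(y_d)$. Since $y_d-Y_1(x)\sim\lambda t$, the numerator of~\eqref{quot} is meromorphic in $t$ and equals $(\theta\varkappa_2(j)+o(1))/t$. This gives lines~4 to~7.
\end{proof}

\begin{prop}\label{rows}
For $m\geq1$, the function $\sum_{n\geq1}g(j,(n,m))x^n$ is of type $(\alpha,\nu(m)K(j))$.
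\end{prop}

\begin{proof}
This function is the coefficient of $y^m$ in $xyH_j$, and~\eqref{func} holds for $|x|<x_d$, $|y|<y_P^*$. Since $Q(x_d,0)<0$, the function $1/(1-P)=xy/Q$ is analytic near $(x_d,0)$, where
\[
xyH_j=\frac{\phi_1-1}{1-P}\,A_j(x)+\frac{M_j}{1-P}.
\]
The coefficient of $y^m$ is thus $\nu_m(x)A_j(x)+r_m(x)$, with $\nu_m$ and $r_m$ analytic at $x_d$ and $\nu_m(x_d)=\nu(m)$. This is the required behavior at $x_d$.

Let $|\zeta|=x_d$, $\zeta\neq x_d$. It remains to show that $H_j$ is regular at $(\zeta,0)$. By Proposition~\ref{axis}, $N_j$ is regular there, so we may suppose that $Q(\zeta,0)=0$. We have
\[
\partial_yQ(\zeta,0)=\zeta\Bigl(1-\sum_i\mu(i,0)\zeta^i\Bigr)\neq0,
\]
because $\sum_i\mu(i,0)x_d^i<P(p)=1$. Locally, $Q$ is therefore $y-\eta(x)$ times a non-vanishing function, with $\eta$ analytic. By~\eqref{func}, $N_j(x,\eta(x))$ vanishes for $|x|<x_d$, hence for all $x$ near $\zeta$. So $Q$ divides $N_j$ near $(\zeta,0)$.
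\end{proof}

\section{Asymptotics along the Axes}\label{secaxes}

We prove Theorem~\ref{thaxes}. By compactness, a function $F$ of type $(\alpha,K)$ extends analytically to a disc of radius larger than $x_d$, slit along $[x_d,\infty[$. For such a function and $\alpha\notin\{0,-1,\dots\}$, the transfer theorem (\cite{FO}, \cite[Theorems~VI.1 and~VI.3]{FS}) states that
\[
[x^n]F=\bigl(K/\Gamma(\alpha)+o(1)\bigr)\,n^{\alpha-1}x_d^{-n-\alpha}.
\]
In view of Propositions~\ref{axis} and~\ref{rows}, only positivity remains to be proved.

In (B0)--(B4), apply Lemma~\ref{lyap} with $\hat y>Y_1(x_d)$. Since $f(n,0)=o(x_d^n)$, we get $x_d^{-n}M_{(n,0)}(x_d,y)\to1$, uniformly in a complex neighborhood of $y=Y_1(x_d)$. Hence $\varkappa_1(n,0)\sim x_d^n$ and, in line~3,
\[
\tilde\varkappa_1(n,0)\sim x_d^n\,\partial_y\phi_1(p)/(1-\phi_1(p))^2.
\]
Symmetrically, $\varkappa_2(0,n)\sim y_d^n$ in (B5) and (B6). In each line of the table, $K/\Gamma(\alpha)$ is a positive multiple of one of these functions, so it is positive at infinitely many points. Lemma~\ref{irr}~b), with $k^{(n)}=(n,0)$, shows that it is positive outside $E_0$. Lemma~\ref{irr}~a) then gives $\nu(m)>0$. \qed

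\section{Asymptotics along Directions of $\mathbb S^1_+$}\label{secdir}

We prove Theorem~\ref{thdir}. Let $\min(k_1,k_2)\to\infty$ and $w_k\to w=(u,v)$. Call the first axis \emph{active} if $x(w)>x_d$, and the second one active if $y(w)>y_d$.

\subsection{The contribution of an axis}

\begin{lemma}\label{active}
Suppose that the first axis is active. Write $\m(z_1)=(\m_1,\m_2)$ and $\rho=\m_1/\m_2$. Then $\alpha\in\{1,2\}$, $u-\rho v>0$, and
\[
I_1(k)=\Bigl(\frac{(\phi_1(z_1)-1)K(j)}{\m_2\,x_d^{\alpha}}+o(1)\Bigr)(k_1-\rho k_2)^{\alpha-1}z_1^{-k}.
\]
\end{lemma}

\begin{proof}
We have $x_d<x(w)\leq x_P^{**}$, so $\m_2>0$ and $\alpha\in\{1,2\}$. The vector $\Delta=\ln z(w)-\ln z_1$ satisfies $\Delta_1>0$, $w\cdot\Delta>0$ and $\m(z_1)\cdot\Delta\leq0$. Hence $0<w\cdot\Delta\leq(u-\rho v)\Delta_1$. So $u-\rho v>0$, and $d=k_1-\rho k_2$ is positive and of order $\|k\|$.

Put $a(n)=x_d^ng_1(n,0)$ and $F(l)=z_1^l\,\bigl(G*(\mu_1-\delta)\bigr)(l)$. Then
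\begin{equation}\label{avg}
z_1^kI_1(k)=\sum_{i\in\Z}a(k_1-i)F(i,k_2),
\end{equation}
and $a(n)\sim K(j)x_d^{-\alpha}n^{\alpha-1}$ by Theorem~\ref{thaxes}. We find the total weight of $F(\cdot,k_2)$, and where this weight lies.

\emph{Total weight.} The sum $U(n)=\sum_iz_1^{(i,n)}G(i,n)$ is the Green function of the second coordinate of the walk twisted at $z_1$. This is an irreducible walk on $\Z$ with mean $\m_2>0$. For such a walk, the renewal theorem~\cite[XI.9]{Fel} states that $U$ is bounded and that $U(n)\to1/\m_2$ as $n\to+\infty$. The sequence $z_1^l(\mu_1-\delta)(l)$ is summable, with sum $\phi_1(z_1)-1$. By dominated convergence,
\begin{equation}\label{mass}
\sup_n\sum_i|F(i,n)|<\infty,\qquad
\lim_{n\to+\infty}\sum_iF(i,n)=\frac{\phi_1(z_1)-1}{\m_2}.
\end{equation}

\emph{Concentration.} By~\eqref{norm}, $F(l)=O(z_1^l/z^l)$ for each $z\in\Di$. If a unit vector $w'$ is not the direction of $\m(z_1)$, some $z\in\Di$ satisfies $z^{w'}>z_1^{w'}$. By compactness, $F(l)$ decays exponentially in $\|l\|$ on each cone $\{|l_1-\rho l_2|\geq\eta l_2\}$, $\eta>0$.

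Fix $0<\eps<1$. The points $(i,k_2)$ with $|i-\rho k_2|>\eps d$ lie in one such cone, and their norm is at least a constant times $\|k\|$. As $a$ grows at most linearly, their contributions to~\eqref{avg} and~\eqref{mass} tend to $0$. For the other points $|k_1-i-d|\leq\eps d$, so that, uniformly,
\[
a(k_1-i)=\bigl(K(j)x_d^{-\alpha}+O(\eps)+o(1)\bigr)d^{\alpha-1}.
\]
Insert this in~\eqref{avg}, use~\eqref{mass}, and let $\eps\to0$.
\end{proof}

If $x_d=x^{**}<x_P^{**}$, then $\phi_1(z_1)>\varphi_1(x_d)=1$, so $b_1>0$. As $\m_2=Y_2(x_d)\partial_yP(z_1)$, the lemma says that $I_1\sim T_1$ when the first axis is active and line~1 of the table applies. Symmetrically, $I_2\sim T_2$ when the second axis is active in (B0)--(B2), (B5) or (B6).

\begin{lemma}\label{inactive}
If axis $i$ is active, then $I_0(k)=o(z_i^{-k})$. The same bound holds for the term of the other axis, if that axis is not active.
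\end{lemma}

\begin{proof}
Since $z_i\neq z(w)$, we have $z(w)^w>z_i^w$. Moving slightly from $z(w)$ towards a point of $D_d$, we reach a point $z\in\Di$ with $z^w>z_i^w$. It satisfies $x<x_d$ if $x(w)\leq x_d$, and $y<y_d$ if $y(w)\leq y_d$. By Proposition~\ref{fe} and~\eqref{norm}, the terms in question are $O(z^{-k})=o(z_i^{-k})$.
\end{proof}

\subsection{Proof of the assertions i)--iv)}
By~\eqref{conv} and the two lemmas, we only have to find the active axes and compare their terms.

\emph{Region} (B0). Suppose that the first axis is not active. Then $x(w)\leq x_d<X_2(y_d)$, so the segment from $z(w)$ to $z_2$ meets $\{x=x_d\}$ at a point $z\neq z_2$ of $D$. Hence $z_1^w\geq z^w>z_2^w$, and $T_1=o(T_2)$. Symmetrically, $T_2=o(T_1)$ if the second axis is not active. So at least one axis is active, and adding the term $T_i$ of an inactive axis does not change the equivalent. This proves i).

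\emph{Regions} (B1) \emph{and} (B2). If both axes were active, $(x_d,y_d)$ would be interior to the triangle with vertices $z(w)$, $(X_1(y_d),y_d)$ and $(x_d,Y_1(x_d))$. It would then lie in $\Di$, which is the case (B0). This proves ii).

\emph{Regions} (B5) \emph{and} (B6). Here $z_2=(x_d,y_d)=p$. By Lemma~\ref{geom}, the first coordinate of $\m(z_2)$ is positive. The second is non-positive, and vanishes only if $x_d=x_P^{**}$. Suppose that $y(w)\leq y_d$. The inequality $z(w)^{\m(z_2)}\leq z_2^{\m(z_2)}$ gives $x(w)\leq x_d$, hence $z(w)^w\leq z_2^w$ and $z(w)=z_2$. This forces $w=(1,0)$ and $x_d=x_P^{**}$. Under the hypotheses of iii) or iv), the second axis is therefore active.

If $x_d=x_P^{**}$, the first axis is not active and we are done. Otherwise,
\[
z_1^{-k}=r^{k_2}z_2^{-k},\qquad r=Y_1(x_d)/Y_2(x_d)<1.
\]
So $\|k\|^{\alpha-1}z_1^{-k}=o(T_2(k))$ in (B6), where $\alpha=1$, and also in (B5) if $v>0$. This proves iii), and iv) for $w\neq(1,0)$. For $w=(1,0)$ in iv), both axes are active, $\alpha=2$ and $k_1-\rho k_2\sim k_1$. Lemma~\ref{active} and line~4 of the table give the second term. \qed

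\subsection{Proof of the assertion v)}
Under (A1), the theorem of Ney and Spitzer~\cite[Theorem~2.2]{NS} reads, in dimension two,
\begin{equation}\label{ns}
G(l)\sim\frac{z(w_l)^{-l}}{\sqrt{2\pi\|l\|\,s(w_l)}}\qquad\text{as }\|l\|\to\infty,
\end{equation}
uniformly in the direction. (Their constant involves the covariance matrix $\Sigma$ of the twisted walk, and $\det\Sigma\;w\cdot\Sigma^{-1}w$ is the variance orthogonal to $w$. Periodicity plays no role, since replacing $\mu$ by $(\delta+\mu)/2$ doubles both sides.) The function $s$ is continuous and positive.

Put $S(l)=\max_{z\in D}z^l$, which is $z(w_l)^l$ for $l\neq0$. By maximality,
\[
z(w_{k-l})^l\leq S(k)/S(k-l)\leq z(w_k)^l,
\]
the lower bound being used only for $l\neq k$. With~\eqref{ns}, this gives $G(k-l)/G(k)\to z(w)^l$ for fixed $l$, and
\[
G(k-l)/G(k)\leq C(1+\|l\|)^{1/2}z(w_k)^l\qquad\text{for all }l\in\Z^2.
\]
Let $\sigma$ be the right side of~\eqref{balance}, whose generating function is $N_j$. Since $x(w)<x_d$ and $y(w)<y_d$, the norm $\|\sigma\|_z$ is finite for all $z$ near $z(w)$. By dominated convergence, for every $j\in\Z_+^2$,
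\[
\frac{g(j,k)}{G(k)}=\sum_l\sigma(l)\frac{G(k-l)}{G(k)}\longrightarrow N_j(z(w))=\varkappa_{z(w)}(j).
\]

Lemma~\ref{lyap}, with $(\hat x,\hat y)=z(w)$, gives $\varkappa_{z(w)}(j)=z(w)^j+O(f(j))$. As $z',z''\in\Di$, we have $f(j)=o(z(w)^j)$ when $j$ tends to infinity in the direction $w$. By Lemma~\ref{irr}~b), $\varkappa_{z(w)}$ is positive outside $E_0$. Assertion v) now follows from~\eqref{ns} and the continuity of $N_j$. \qed

\appendix
\section{Convergence Domain and Harmonic Functions}

\subsection*{Convergence domain}
Suppose that $0<\hat x<x_d$, $0<\hat y<y_d$, and that some point of $D$ satisfies $x>\hat x$ and $y>\hat y$. Consider the five convex sets $\Di$, $\{x>\hat x\}$, $\{y>\hat y\}$, $\{x<x_d\}$ and $\{y<y_d\}$. Any three of them meet, by this hypothesis or thanks to the points $z'$, $z''$ of Lemma~\ref{lyap}. By Helly's theorem, all five meet. Proposition~\ref{fe} then shows that $H_j$ converges, and that~\eqref{func} holds, for $|x|\leq\hat x$ and $|y|\leq\hat y$. This is the domain of \cite[Theorem~1]{IR}.

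\subsection*{Harmonicity}
Let $\chi_\circ$, $\chi_1$, $\chi_2$ be the restrictions of $j\mapsto z^j$ to the open quadrant and to the two positive axes. As functions of $j$, we have $(\mathrm{Id}-\Pi)A=\chi_1$, $(\mathrm{Id}-\Pi)B=\chi_2$, and
\[
(\mathrm{Id}-\Pi)L=(1-P)\chi_\circ+(1-\phi_1)\chi_1+(1-\phi_2)\chi_2.
\]
Consequently,
\[
(\mathrm{Id}-\Pi)N=(1-P)\chi_\circ,\qquad(\mathrm{Id}-\Pi)M=(1-P)\chi_\circ+(1-\phi_1)\chi_1.
\]
So $\varkappa_{z(w)}$ is harmonic for the killed chain in Theorem~\ref{thdir}~v), and so is $\varkappa_1$ in lines~1 and~2 of the table, where $\phi_1(p)=1$. The case of $\varkappa_2$ is symmetric. In line~3, divide the last identity by $1-\phi_1$ and differentiate in $y$ at $p$. This is allowed, as Lemma~\ref{lyap} gives locally uniform convergence. Since $P(p)=1$, $\partial_yP(p)=0$ and $\chi_1$ does not depend on $y$, the function $\tilde\varkappa_1$ is harmonic too.

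\end{document}
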